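# Zarankiewicz numbers just below a projective plane, and bipartite Ramsey numbers of the quadrilateral

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $z(n)$ be the maximum number of edges of a $C_4$-free subgraph of $K_{n,n}$. Let $b_k(2)$ be the least $n$ such that every $k$-colouring of the edges of $K_{n,n}$ has a monochromatic $C_4$. Throughout,
$$K=k+1,\qquad N=k^2+k+1,\qquad n=N-h,\qquad \rho=\frac{1+\sqrt{4h-3}}2 .$$

Delete $h$ points and $h$ lines from a projective plane of order $k$. If the deleted elements have $s$ incidences among themselves, the remaining incidence graph has
$$K(N-2h)+s \tag{1}$$
edges.

### Previous results

The following are the best results I know. Apart from [DDR], the literature is quoted from memory.

* Reiman [R] proved $z(h)\le\rho h$. Equality holds for projective planes.
* Dybizbański, Dzido and Radziszowski [DDR] determined $z(N-h)$ for prime powers $k$ and $h\le3$, and conjectured the value for $h=4$.
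* Damásdi, Héger and Szőnyi [DHS] independently obtained the cases $h\le 3$, with unbalanced extensions. They also discuss a theorem of Metsch for graphs in which only one side has fewer than $N$ vertices.
* Computations of Afzaly and McKay, reported in [CRWR], give $z(n)$ for $n\le31$.
* By [DDR], $b_k(2)\le k^2+k-2$ for $k\ge5$, $b_k(2)\ge k^2+1$ for prime powers $k$, and $b_4(2)=19$.

### New results

The first theorem extends the upper bound from $h\le3$ to a range linear in $k$. It does not assume that a plane of order $k$ exists.

**Theorem 1.** Suppose that $4\le h\le (k+1)/2$, or that $h=4$ and $k\ge5$. Then
$$z(N-h)\le K(N-2h)+\rho h .$$

The bound is attained for infinitely many $h$. Part (a) below is Conjecture 5 of [DDR].

**Corollary 2.** Let $k$ be a prime power.

* (a) $z(k^2+k-3)=k^3+2k^2-6k+2$.
* (b) $z(k^2+k-4)=k^3+2k^2-8k+3$ for $k\ge9$.
* (c) $z(k^2+k-5)=k^3+2k^2-10k+5$ for $k\ge11$.
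* (d) If $k=q^m\ne8$ with $m\ge3$, and $h=q^2+q+1$, then $z(N-h)=K(N-2h)+(q+1)h$.

In the Ramsey upper bound, the constant saving becomes a power of $k$.

**Corollary 3.** For every integer $k\ge7$,
$$b_k(2)\le k^2+k+1-\max\left\{4,\ \left\lfloor k^{2/3}-\tfrac13k^{1/3}\right\rfloor\right\}.$$

Finally, when $h$ is at most a small multiple of $\sqrt k$, we describe the extremal and nearly extremal graphs. Let $I_k(h)$ be the largest number of incidences between $h$ points and $h$ lines in any projective plane of order $k$.

**Theorem 4.** There is an absolute constant $C$ such that the following holds for $h\ge4$ and $k\ge Ch^2$. Every $C_4$-free subgraph of $K_{n,n}$ with at least $K(N-2h)$ edges is a subgraph of the incidence graph of a projective plane of order $k$. Consequently,
$$z(N-h)=K(N-2h)+I_k(h)$$
if a plane of order $k$ exists, and $z(N-h)<K(N-2h)$ otherwise.

For example, suppose that $k\ge Ch^2$ is a power of a prime power $q$, and $h=q^2+q+1-i\ge 4$ with $0\le i\le4$. An extremal graph for $z(h)$ lies in $PG(2,q)\subseteq PG(2,k)$, so $z(N-h)=K(N-2h)+z(h)$.

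I do not improve the lower bound on $b_k(2)$ or the bounds on $b_5(2)$.

Counting degree deficiencies is familiar from work of Füredi, He–Ma–Yang and Ma–Yang on $\mathrm{ex}(n,C_4)$. Recovering missing points as cliques of parallel lines goes back to Bruck and Bose. The main new ingredient here is Proposition 6.

## 2. An inequality for degree deficiencies

Let $k\ge h\ge4$. Let $G$ be a $C_4$-free bipartite graph with parts $P$ (points) and $L$ (lines), each of size $n$. Define $s$ by
$$e(G)=K(N-2h)+s.$$
Two distinct vertices on the same side are *parallel* if they have no common neighbour. For a vertex $v$, let $u_v$ be the number of vertices parallel to it, and put
$$x_v=K-\deg v,\qquad f_v=\sum_{v'\sim v}x_{v'}-h .$$
The integers $x_v$ may be negative. Their sum on either side is $D:=Kh-s$.

Counting paths of length two from $v$, and using $n-1=kK-h$, gives
$$u_v=kx_v+f_v. \tag{2}$$
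Also,
$$\sum_P f=\sum_L x(K-x)-hn=h(h-1)-ks-\sum_Lx(x-1), \tag{3}$$
and the same holds with $P$ and $L$ exchanged.

**Lemma 5.** If $x_v=-t<0$, then
$$\frac{(kt+h)^2}{K+t}\le(2K-1)D-hn .$$
The left side is increasing in $t\ge0$.

*Proof.* We may assume that $v\in P$. By (2) and (3),
$$0\le\sum_Pu=(2K-1)D-hn-\sum_Lx^2.$$
By (2), the values of $x$ on the $K+t$ neighbours of $v$ sum to at least $kt+h$. Cauchy–Schwarz now gives the inequality. Monotonicity follows by differentiation. ∎

We have $\rho>2$ and $\rho(\rho-1)=h-1$. Put
$$\sigma=2\rho-1,\qquad \lambda=2h-1+\rho^2=h+\rho\sigma=3h+\rho-2,$$
$$\gamma=\frac{\sigma K+h-1}{K^2},\qquad \theta=\frac{\rho^2}{\gamma},\qquad \beta=\frac{2(\rho-1)(\rho h-s)}K .$$
Since $\theta\le\rho^2K/\sigma$,
$$\sigma K-\theta\ge\kappa K,\qquad\text{where }\ \kappa=\frac{3\sigma-2-1/\sigma}{4}. \tag{4}$$
Here $\kappa>2$ for $h\ge4$, $\kappa>5/2$ for $h\ge5$, and $\kappa>3$ for $h\ge7$.

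Define a function $c$ by
$$
\begin{aligned}
c(-t)&=t(t+1)(\sigma K-\lambda-t)-\theta t^2 &&(t\ge0),\\
c(j)&=(j-1)\big[j(k-2h+\sigma+j)+(\rho-1)^2\big]&&(1\le j\le\rho),\\
c(j)&=c(\rho)+(j-\rho)\big[\sigma(k-2h+\sigma)+2\rho^2-1-\beta\big]&&(j>\rho).
\end{aligned}
$$

**Proposition 6.**
$$\sum_{v\in P\cup L}c(x_v)\le 2(\rho h-s)(\sigma k+\lambda-\rho h-s).$$

*Proof.* For an integer $j$, define
$$w(j)=\min(j,\rho),\qquad r(j)=j-w(j),\qquad t(j)=\max(-j,0),$$
$$\omega(j)=\begin{cases}\rho j&j\le0,\\ w(j)+\rho-1&j\ge1.\end{cases}$$
Write $w_v=w(x_v)$, and similarly for $r$, $t$ and $\omega$. Let $W_P$ be the sum of $w_vw_{v'}$ over ordered parallel pairs in $P$, and define $W_L$ likewise.

**Step 1: parallel pairs.** For all integers $i,j$,
$$\omega(i)+\omega(j)\le w(i)w(j)+\sigma .$$
This is clear if $i,j\le0$. If $i,j\ge1$, the right side minus the left is $(w(i)-1)(w(j)-1)\ge0$. If $i\le0<j$, it is $(1-i)(\rho-w(j))\ge0$. Summing over ordered parallel pairs gives
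$$W_P+W_L\ge\sum_{P\cup L}(2\omega-\sigma)u.$$
By (2) and (3), it follows that
$$
2\sum_{P\cup L}\omega f-W_P-W_L\le 2\sigma\big(h(h-1)-ks\big)-\sum_{P\cup L}\big[\sigma x(x-1)+k(2\omega-\sigma)x\big]. \tag{5}
$$

**Step 2: a sum of squares.** Put $Z=\sum_Lr$, $\varepsilon=Z/K\ge0$ and $\mu=h-\varepsilon$. Then $\sum_Lw=K\mu-s$. For a point $p$, put
$$\alpha_p=\sum_{l\sim p}r_l\ge0,\qquad S_p=\sum_{l\sim p}w_l=h+f_p-\alpha_p .$$
Since $G$ is $C_4$-free,
$$\sum_PS_p^2=(K\mu-s)^2+\sum_L(k-x)w^2-W_L .$$
Also $\sum_PS_p=K(K\mu-s)-\sum_Lxw$ and $K^2-n=k+h$. Hence
$$\sum_P(S_p-\mu)^2=s^2-\mu^2(k+h)+\sum_L\big[(k-x)w^2+2\mu xw\big]-W_L .$$
Now expand $0\le\sum_P(S_p-\mu+\omega_p)^2$. In the cross term use $S_p-\mu=f_p-\alpha_p+\varepsilon$ and $-\omega_p\le\rho t_p$. This gives
$$
\begin{aligned}
0\le{}& s^2-h^2(k+h)+\sum_L\big[(k-x)w^2+2hxw\big]-W_L\\
&+\sum_P(2\omega f+\omega^2)+2\rho\sum_Pt\alpha+E,
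\end{aligned}\tag{6}
$$
where
$$E=2\varepsilon\Big[\sum_P\omega-\sum_Lxw+h(k+h)\Big]-\varepsilon^2(k+h).$$

**Step 3: the last two terms of (6).** Every integer $j$ satisfies $\omega(j)\le\rho j$ and $jw(j)\ge j+(\rho-1)r(j)$. So the bracket in $E$ is at most
$$(\rho-1)(D-Z)+h(k+h)=\rho hK+(\rho-1)(\rho h-s)-(\rho-1)Z.$$
Therefore
$$E\le(2\rho h+\beta)Z-\gamma Z^2 .$$

Since $G$ is $C_4$-free, and $r_l>0$ only when $x_l>\rho$,
$$\sum_P\alpha^2\le Z^2+(k-\rho)\sum_Lr^2.$$
Moreover $\gamma(k-\rho)\le\sigma$, because $\gamma\le\sigma(K+\rho)/K^2$. Using $2\rho t\alpha\le\theta t^2+\gamma\alpha^2$, we obtain
$$2\rho\sum_Pt\alpha+E\le\theta\sum_Pt^2+\sum_L\big[\sigma r^2+(2\rho h+\beta)r\big]. \tag{7}$$

**Step 4: symmetrization.** Substitute (7) into (6), add the same inequality with $P$ and $L$ exchanged, and apply (5). The result is
$$0\le2\big[s^2-h^2(k+h)+\sigma(h(h-1)-ks)\big]+\sum_{P\cup L}\Phi(x_v),$$
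where, with $w,r,t,\omega$ evaluated at $j$,
$$
\begin{aligned}
\Phi(j)={}&(k-j)w^2+2hjw+\omega^2-k(2\omega-\sigma)j-\sigma j(j-1)\\
&+\theta t^2+\sigma r^2+(2\rho h+\beta)r .
\end{aligned}
$$
In the three ranges defining $c$, the pair $(w,\omega)$ equals $(j,\rho j)$, $(j,j+\rho-1)$ and $(\rho,\sigma)$ respectively. Substitution gives $\Phi(j)=\lambda j-c(j)$ in each range. Since $\sum_{P\cup L}x=2(Kh-s)$,
$$\tfrac12\sum_v c(x_v)\le s^2-(\sigma k+\lambda)s+h\big[\lambda K-h(k+h)+\sigma(h-1)\big].$$
By $\lambda=h+\rho\sigma$ and $\rho^2=h+\rho-1$, the last bracket equals $\rho(\sigma k+\lambda-\rho h)$. The right side therefore factors as $(\rho h-s)(\sigma k+\lambda-\rho h-s)$. ∎

## 3. Proof of Theorem 1

Suppose that the theorem fails. After deleting edges, we have a graph $G$ with $\rho h<s\le\rho h+1$. Then
$$\sigma k+\lambda-\rho h-s\ge\sigma(k-h)+\rho\sigma-1>0,$$
so the right side of Proposition 6 is negative. We obtain a contradiction by showing that $c(x_v)\ge0$ for every $v$.

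We have $\beta<0$ and $k-2h+\sigma\ge-3+\sqrt{13}>0$. Thus $c(j)\ge0$ for all integers $j\ge0$.

Now let $x_v=-t<0$. It suffices to prove
$$\lambda+t+\frac{\theta t}{t+1}\le\sigma K. \tag{8}$$
Since $D<h(K-\rho)$, Lemma 5 gives
$$\frac{(kt+h)^2}{K+t}<h\big[(2K-1)(K-\rho)-n\big]=h(K-\rho)^2. \tag{9}$$

**Case $5\le h\le K/2$.** If $t\ge K$, the left side of (9) is at least $k^2K/2\ge hk^2$, which is impossible. Hence $t\le K-1$, and
$$\lambda+t\le\tfrac52K+\rho-3.$$
For $h\le7$ this is at most $5K/2$. For $h>7$ it is at most $3K$. In both cases (4) gives $\lambda+t\le\sigma K-\theta$, which implies (8).

**Case $h=4$, $k\ge5$.** Here $\rho>2.3$, $\sigma>3.605$, $\lambda<12.303$ and $\theta<1.471K$. If $t\ge k-1$, then (9) gives
$$(k^2-k+4)^2<8k(k-1.3)^2.$$
This is clearly false for $k\ge8$. It is also false for $k=5,6,7$, where the left sides are $576,1156,2116$ and the right sides are below $548,1061,1820$. Thus $t\le K-3$.

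If $K\ge7$, the left side of (8) is less than
$$12.303+(K-3)+1.471(K-1)=2.471K+7.832<3.605K.$$
If $K=6$, then $\theta=36\rho^2/(6\sigma+3)<7.8$ and $t\le3$. The left side of (8) is then less than $21.2<6\sigma$.

So (8) holds in all cases. ∎

## 4. Proofs of the corollaries

**Proof of Corollary 2.** For $h=4,5,6$ we have $\lfloor\rho h\rfloor=9,12,16$. By Theorem 1 and (1), it suffices to find configurations in $PG(2,k)$ with these numbers of incidences.

* For $h=4$, as in [DDR], take three collinear points, a point off their line, and the four lines they determine. There are 9 incidences.
* For $h=6$, take the four vertices and six sides of a complete quadrangle, together with two diagonal points. There are 16 incidences.
* For $h=5$, remove from the last configuration a diagonal point and one side through it. There remain 12 incidences.

This proves (b), (c), and (a) for $k\ge5$. The remaining cases of (a) are $z(3)=6$, $z(9)=29$ and $z(17)=74$, which are in [DDR, Table 1 and Lemma 6].

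In (d), the hypotheses give $2h\le k+1$ and $\rho=q+1$. Deleting the subplane $PG(2,q)$ from $PG(2,k)$ attains the bound of Theorem 1. ∎

**Proof of Corollary 3.** In a $k$-colouring of $K_{n,n}$, some colour has at least
$$\frac{n^2}k=K(N-2h)+K+\frac{(h-1)^2}{k}$$
edges. Hence $b_k(2)\le N-h$ whenever Theorem 1 applies and
$$\lfloor\rho h\rfloor<K+(h-1)^2/k. \tag{10}$$
For $h=4$, this holds for all $k\ge7$.

Now put $a=k^{1/3}$ and $h=\lfloor a^2-a/3\rfloor$, and suppose that $h\ge5$. Then $\rho\le\sqrt h+\frac12\le a+\frac13$, so
$$\rho h\le a\left(a-\tfrac13\right)\left(a+\tfrac13\right)<k.$$
This gives both $2h<k$ and (10). ∎

**Remark.** The term $k^{2/3}$ is the best that counting the edges of one colour can give for general $k$. Take $k=q^3$ with $q$ a prime power, and $h=q^2+q+1$. Deleting a subplane gives $z(n)\ge n^2/k$. By averaging, the same inequality holds for all smaller $n$.

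## 5. Proof of Theorem 4

We need a completion lemma. Results of this type are classical (Vanstone, Dow, Metsch), and we include a short proof.

**Lemma 7.** Let $0\le d\le k/2$ and $k\ge 2$. Let $\mathcal F$ consist of $N-d$ subsets of size $K$ of an $N$-set, any two sharing at most one point. Then some projective plane of order $k$ on this set has at least $N-2d$ of its lines in $\mathcal F$.

*Proof.* Each point $p$ lies in $K-\xi_p$ members, where $\xi_p\ge0$ and $\sum\xi_p=Kd$. A member $m$ is disjoint from exactly $\sum_{p\in m}\xi_p-d$ others. So the number of ordered disjoint pairs is
$$d(d-1)-\sum_p\xi_p(\xi_p-1). \tag{11}$$

Suppose that $m$ and $m'$ are disjoint members. A point $p\in m$ with $\xi_p=0$ is joined to every other point. It would therefore lie on $K$ members meeting $m'$, as well as on $m$, which is impossible. Thus $\xi_p\ge1$ throughout $m$, and $m$ is disjoint from at least $K-d$ members. By (11), at most $d(d-1)/(K-d)\le d$ members are disjoint from another member. Discard them.

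We now have $N-d'$ pairwise intersecting members, with $d'\le2d\le k$. Recompute $\xi$ for this family. If $d'>0$, then (11) gives
$$\sum\xi(\xi-1)=d'(d'-1)<Kd'=\sum\xi,$$
so some point $p$ has $\xi_p=1$. The point $p$ and the $k$ points not joined to it form a $K$-set. This set meets every member exactly once, since a member avoiding $p$ meets the $k$ members through $p$ in $k$ distinct points.

Add this set to the family and repeat. When $d'=0$, we have a projective plane. ∎

Now let $G$ be as in Theorem 4. By Theorem 1, $0\le s\le\rho h$. All implied constants below are absolute and independent of $C$. Put $\eta=1/20$. We take $C$ large enough that each of the finitely many $O(h^2)$ bounds below is less than $\lfloor\eta k\rfloor$.

**Step 1: degrees.** We have $\beta\le2h(h-1)/K\le1$. The definition of $c$ then gives $c(j)\ge kj/2$ for $j\ge2$.

If $x_v=-t<0$, Lemma 5 gives $k^2t^2/(K+t)\le2hK^2$, so $t<K$. By (4),
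$$c(-t)\ge t(t+1)(K-\lambda)\ge kt/2.$$
Finally, $c(0)=c(1)=0$, and the right side of Proposition 6 is $O(h^2k)$. Hence
$$\sum_{v:\ x_v\notin\{0,1\}}|x_v|=O(h^2). \tag{12}$$
In particular, all degrees are $K+O(h^2)$, and $O(hk)$ vertices have $x_v\ne0$.

By (3), $\sum_v f_v\le2h^2$. If $x_v\le0$, then $f_v\ge0$ by (2). For the other $O(hk)$ vertices, use $f_v\ge-h-\sum_{v'\sim v}t_{v'}$. By (12), the negative parts of the $f_v$ sum to $O(h^2k)$. Therefore
$$\sum_v|f_v|=O(h^2k). \tag{13}$$

Call $v$ *perfect* if $x_v=f_v=0$. A perfect vertex has degree $K$ and is parallel to no vertex. All but $O(h^2k)$ vertices are perfect, so every point $p$ misses some perfect line. The lines through $p$ meet that line in distinct points, which gives $\deg p\le K$. The dual argument applies to lines. Thus $x_v\ge0$ for all $v$.

From now on we regard lines as sets of points.

**Step 2: good lines.** Let $Y$ be the set of lines with $x_l=1$. By (12), $|Y|=hk+O(h^2)$. Call $l\in Y$ *good* if:

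1. $|f_l|\le\eta k$;
2. $l$ is parallel to at most $\eta k$ lines outside $Y$;
3. $l$ contains at most $\eta k$ imperfect points.

Only $O(h^2)$ lines of $Y$ are not good. For condition 1 this follows from (13). For condition 2 it follows from $\sum_{l\notin Y}u_l=O(h^2k)$, which holds by (2), (12) and (13).

For condition 3, any $j\le\eta k$ violating lines cover at least $j\eta k-\binom j2\ge j\eta k/2$ imperfect points. This forces $j=O(h^2)$. Since that bound is below $\lfloor\eta k\rfloor$, there are only $O(h^2)$ violating lines in total.

Let $\Gamma$ be the graph on the good lines in which parallel lines are adjacent. It has $hk+O(h^2)$ vertices. Good lines satisfy $u_l=k+f_l$, and the sum of $u_l$ over all other lines is $O(h^2k)$. Hence
$$(1-3\eta)k\le\deg_\Gamma l\le(1+\eta)k,\qquad \sum_{l\in\Gamma}|\deg_\Gamma l-k|=O(h^2k). \tag{14}$$

Let $l$ and $m$ be distinct good lines that meet. At least $k-1-(h+f_m)$ points of $m\setminus l$ have degree $K$. Since $|l|=k$, each of these points lies on a line parallel to $l$. These lines are distinct and all meet $m$. As $u_l=k+f_l$, we get
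$$|\Gamma(l)\cap\Gamma(m)|\le f_l+f_m+h+1\le3\eta k. \tag{15}$$

**Step 3: $\Gamma$ is a disjoint union of $h$ cliques.** Fix a component, and choose $l$ in it with $f_l$ minimal. Put $S=\Gamma(l)\cup\{l\}$. By (13) and (15), the number of edges leaving $S$ is at most
$$\sum_{m\in\Gamma}(2|f_m|+h+1)=O(h^2k).$$
So all but $O(h^2)$ members of $S$ have at least $(1-4\eta)k$ neighbours in $S$. Any two such members have at least $(1-9\eta)k-1>3\eta k$ common neighbours, and are therefore adjacent by (15). Thus the component contains a maximal clique $Q$ with $|Q|\ge(1-4\eta)k$.

Suppose that some $m\notin Q$ is adjacent to some $l'\in Q$. By maximality, $m$ meets a member of $Q$. By (15), it is then parallel to at most $3\eta k$ members of $Q$. Hence it meets at least $(1-7\eta)k$ members of $Q$, necessarily in distinct points.

By condition 3, one of these points is perfect. It lies on two lines parallel to $l'$, namely $m$ and a member of $Q$. But a perfect point off $l'$ has degree $k+1$ and is joined to all $k$ points of $l'$, so it lies on exactly one line parallel to $l'$. This contradiction shows that the component equals $Q$.

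By (14), the number of components is
$$\sum_{l\in\Gamma}\frac1{\deg_\Gamma l+1}=\frac{|V(\Gamma)|}{k}+O(h^2/k)=h+O(h^2/k).$$
For large $C$, this integer equals $h$.

**Step 4: the plane.** For each component of $\Gamma$, create a new point and add it to all lines of that component. There are now $N$ points. The extended good lines and the lines with $x_l=0$ form a family of $N-d$ sets of size $K$, with $d=O(h^2)$. Any two of them share at most one point. By Lemma 7, there is a plane $\Pi$ on these points with at most $2d$ lines outside this family.

Let $m$ be a line of $G$ that has not become a line of $\Pi$ in this way. Every line of $\Pi$ through two points of $m$ is one of those at most $2d$ additional lines. The de Bruijn–Erdős theorem [BE] states that $j$ non-collinear points of a linear space determine at least $j$ lines. Since $|m|=K-O(h^2)>2d$, the set $m$ is collinear in $\Pi$.

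Thus every line of $G$ lies in a line of $\Pi$. Two lines of $G$ cannot lie in the same line of $\Pi$, since each has more than $(K+1)/2$ points and they share at most one. So $G$ is a subgraph of the incidence graph of $\Pi$. The statements about $z(N-h)$ now follow from (1). ∎
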